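# The unconditional equivariant main conjecture from the classical one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gambheera and Popescu computed the Fitting ideal of the Iwasawa-theoretic Selmer module of an abelian CM extension without assuming $\mu=0$. Their proof rests on the Dasgupta–Kakde theorem. We prove the same statement from Wiles's character-by-character main conjecture, Deligne–Ribet integrality and standard Galois cohomology. A twisting argument reduces the general case to the easy case $\mu=0$.

## 1. Introduction

Let $p$ be an odd prime, $F$ a totally real field and $H/F$ a finite abelian CM extension. Write $K_\infty=\bigcup K_n$ for the cyclotomic $\mathbb Z_p$-extension of a number field $K$, and put $\mathcal G=\operatorname{Gal}(H_\infty/F)$. Let $S,T$ be disjoint finite sets of places of $F$ such that:

**(H)** $S$ contains the places above $p\infty$, the extension $H/F$ is unramified outside $S\cup T$, and some $v_0\in T$ is unramified in $H$.

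These are the hypotheses of [GaP]. The condition on roots of unity stated there is automatic, because $v_0\nmid p$.

For $K/F$ finite abelian, let $K_T^\times$ be the group of elements congruent to $1$ at all primes above $T$. Let $Y(K)$ be the free abelian group on the primes of $K$ not above $S\cup T$. The Selmer module of [BKS] is the cokernel of the dual of the divisor map:
$$\operatorname{Sel}_S^T(K)=\operatorname{coker}\big(\operatorname{Hom}(Y(K),\mathbb Z)\to\operatorname{Hom}(K_T^\times,\mathbb Z)\big).$$
As in [GaP], duals carry the action $(g\phi)(a)=\phi(ga)$. Define $\Theta_S^T(K)\in\mathbb Q[\operatorname{Gal}(K/F)]$ by
$$\xi(\Theta_S^T(K))=L_S(0,\xi^{-1})\prod_{v\in T}\big(1-\xi^{-1}(v)\,\mathrm Nv\big)$$
for all characters $\xi$, where $\xi^{-1}(v)=0$ if $\xi$ is ramified at $v$. Put
$$\operatorname{Sel}_S^T(H_\infty)_p=\varprojlim_n\,\operatorname{Sel}_S^T(H_n)\otimes\mathbb Z_p,\qquad \Theta_S^T(H_\infty)=(\Theta_S^T(H_n))_n .$$

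**Theorem** (Gambheera–Popescu). *Assume (H).*

1. *The Fitting ideal of $\operatorname{Sel}_S^T(H_\infty)_p^-$ over $\mathbb Z_p[[\mathcal G]]^-$ is generated by $\Theta_S^T(H_\infty)$.*
2. *For some $d\ge1$ there is an exact sequence*
$$0\to(\mathbb Z_p[[\mathcal G]]^-)^d\to(\mathbb Z_p[[\mathcal G]]^-)^d\to\operatorname{Sel}_S^T(H_\infty)_p^-\to0 .$$
*In particular the module has projective dimension one, unless it is zero.*

### Previous results

Wiles [W1] proved the main conjecture one character at a time. Ritter–Weiss [RW] and Greither–Popescu [GrP] passed from characters to the group ring assuming $\mu=0$.

Every unconditional proof I know starts from the theorem of Dasgupta and Kakde [DK]. That theorem is already a statement over group rings, and its hundred-page proof uses group ring valued Hilbert modular forms.

- Gambheera and Popescu [GaP] start from [DK, Theorem 3.3]. They construct transition maps between Ritter–Weiss presentations, and then move ramified primes from $T$ to $S$ by two inductions.
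- Johnston and Nickel [JN] prove the Ritter–Weiss formulation from [DK] together with [W1]. Kurihara gave a proof from the strong Brumer–Stark theorem that includes $p=2$; see [DKS, §1.2].
- The proofs of the minus part of the equivariant Tamagawa number conjecture in [BBDS, DKS, GaP2] also rest on [DK].

I have not been able to consult the text of the very recent preprint [Hor], and make no comparison with it.

### What is new

The proof below does not use [DK], any form of the Brumer–Stark conjecture, any equivariant main conjecture, or any lemma of [GaP]. It needs no Ritter–Weiss modules or Tate sequences. Beyond class field theory, Chebotarev's theorem and standard Galois cohomology [NSW], it uses two classical results, both stated in §3: Deligne–Ribet integrality and Wiles's theorem.

Wiles's theorem is the specialisation of the Theorem to one character, so every proof must cite or reprove it. The passage from characters to the group ring when $\mu$ may be positive is proved here in full, in §§4–5.

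Here is the idea. Let $f$ generate the Fitting ideal and let $\theta$ be the $L$-function. By Wiles, $f$ divides $\theta$ after inverting $p$. If $\mu(f)=0$, Weierstrass preparation shows that $f$ divides $\theta$.

In general we twist by characters with values in a cyclic $p$-group $\langle g\rangle$, ramified at $r$ auxiliary primes. In a limit, both twisted elements become divisible by $(1-g)^r$. The primes can be chosen so that the algebraic quotient has $\mu=0$ and yet, modulo $1-g$, is arbitrarily close to a multiple of $f$. The easy argument then applies to each twist, and an alternating sum of $2^r$ twists recovers $\theta$.

Several techniques are borrowed:

- The case $\mu=0$ follows [RW, GrP].
- The auxiliary primes and the local condition in Lemma 4 come from Kolyvagin systems [MR].
- Derivatives of Stickelberger elements appear in Kurihara's work [Ku]. Their divisibility is a familiar consequence of norm relations; compare [Ota].
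- The passage to a subsequence is a simple form of patching [TW].
- Working modulo a norm element goes back to Wiles [W2] and Greither [Gr].

### Conventions

A *coefficient ring* is a complete noetherian local $\mathbb Z_p$-algebra with finite residue field $k$. Maps between coefficient rings are local. We write $M^\vee$ for the Pontryagin dual. A *discrete* module is the dual of a finitely generated one.

We write $G_\Sigma$ for the Galois group of the maximal extension of $F$ unramified outside $\Sigma$, $G_v\subset G_F$ for a decomposition group, and $\mathrm{Fr}_v\in G_v$ for an arithmetic Frobenius. Let $\kappa=\omega\langle\kappa\rangle$ be the cyclotomic character, with Teichmüller part $\omega$. Let $\iota:G_F\to\Gamma=\operatorname{Gal}(F_\infty/F)$ be the projection. Fix a topological generator $1+t$ of $\Gamma$.

Fitting ideals commute with base change, grow on passing to a quotient module, and are multiplicative on direct sums. If $M'\subset M$, then $\operatorname{Fitt}(M')\operatorname{Fitt}(M/M')\subset\operatorname{Fitt}(M)$.

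The set $S$ and the prime $v_0$ are fixed throughout. We shall also apply §§2–3 to larger sets $T$.

## 2. The Selmer module of a character

Put $\Sigma=S\cup T$. Let $A$ be a coefficient ring and $\eta:G_\Sigma\to A^\times$ a continuous character that is *even*, meaning trivial on all complex conjugations. We let $G_\Sigma$ act on $A$-modules through $\eta$.

For a discrete $A$-module $M$, let $H^i_T(M)$ be the cohomology of the mapping fibre of $C^\bullet(G_\Sigma,M)\to\bigoplus_{v\in T}C^\bullet(G_v,M)$. There is an exact sequence
$$\cdots\to H^i_T(M)\to H^i(G_\Sigma,M)\to\bigoplus_{v\in T}H^i(G_v,M)\to H^{i+1}_T(M)\to\cdots.\tag{1}$$
Each class in $H^1_T(M)$ has a unique representative $(z,(a_v)_{v\in T})$, where $z:G_\Sigma\to M$ is a cocycle, $a_v\in M$, and
$$z(\sigma)=(\eta(\sigma)-1)a_v\quad(\sigma\in G_v),\qquad a_{v_0}=0.$$
In particular $H^1_T$ is left exact. Define
$$X_T(\eta)=H^1_T(A^\vee)^\vee .$$

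**Lemma 1.** *Write $X=X_T(\eta)$.*

*(a) The module $X$ is finitely generated, and $H^1_T(M)=\operatorname{Hom}_A(X,M)$ for discrete $M$. Hence $X$ commutes with change of coefficient ring, and it carries a universal cocycle $z^{\rm u}:G_\Sigma\to X$.*

*(b) The module $X$ has a square presentation. Its Fitting ideal is therefore generated by one element $f_T(\eta)$.*

*(c) If $Q$ is a finite set of primes outside $\Sigma$, then*
$$X_{T\cup Q}(\eta)=\Big(X\oplus\bigoplus_{q\in Q}A\,\mathbf e_q\Big)\Big/\big\langle z^{\rm u}(\mathrm{Fr}_q)+(1-\eta(\mathrm{Fr}_q))\mathbf e_q:\ q\in Q\big\rangle,$$
*and its universal cocycle factors through $G_\Sigma$. We may take $f_{T\cup Q}(\eta)=f_T(\eta)\prod_{q\in Q}(1-\eta(\mathrm{Fr}_q))$.*

*Proof.* (a) Write $M$ as the kernel of a map $(A^\vee)^a\to(A^\vee)^b$. Left exactness identifies $H^1_T(M)$ with the module of continuous $A$-linear maps $X\to M$. Since $H^1_T(k)$ is finite, Nakayama's lemma shows that $X$ is finitely generated. The other assertions follow from the universal property.

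(b) The minimal number of generators of $X$ is $\dim H^1_T(k)$. The minimal number of relations is $\dim\operatorname{Ext}^1_A(X,k)$. As $A^\vee$ is injective,
$$\operatorname{Ext}^1_A(X,k)=\operatorname{coker}\big(H^1_T(A^\vee)\to H^1_T(A^\vee/k)\big)\hookrightarrow H^2_T(k).$$
It remains to see that $\dim H^2_T(k)=\dim H^1_T(k)$.

The Cartier dual of $k$ is odd, so it has no invariants. By Poitou–Tate duality, $H^2(G_\Sigma,k)\to\bigoplus_{v\in T}H^2(G_v,k)$ is therefore onto. The global Euler characteristic of $k$ vanishes because $\eta$ is even. The local ones at $v\in T$ vanish because $v\nmid p$. Counting dimensions in (1) gives the equality.

(c) The cocycle in a tuple for $T\cup Q$ vanishes on the inertia groups above $Q$. So such a tuple is a tuple for $T$ together with elements $a_q$ satisfying $z(\mathrm{Fr}_q)=(\eta(\mathrm{Fr}_q)-1)a_q$. This gives the stated module, which has a block triangular presentation matrix. ∎

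**Lemma 2.** *Let $R$ be a local factor of $\mathbb Z_p[[\mathcal G]]^-$ and $\rho:G_\Sigma\to R^\times$ the tautological character. Then the $R$-component of $\operatorname{Sel}_S^T(H_\infty)_p$ is $X_T(\kappa\rho^{-1})$. The same holds at each finite level $H_n$.*

*Proof.* Let $K=H_n$. The divisor map $K_T^\times\to Y(K)$ has finitely generated kernel and finite cokernel. As a map of abelian groups, it is therefore the direct sum of an isomorphism and a map of finitely generated groups. So evaluation identifies $(\operatorname{Sel}_S^T(K)\otimes\mathbb Z_p)^\vee$ with
$$\ker\big(K_T^\times\otimes\mathbb Q_p/\mathbb Z_p\to Y(K)\otimes\mathbb Q_p/\mathbb Z_p\big).\tag{2}$$

By Kummer theory, the analogue over $K$ of $H^1_T(\mu_{p^j})$ consists of tuples $(a,(b_w)_{w\mid T})$ modulo the tuples $(c^{p^j},(c)_w)$ with $c\in K^\times$. Here $a\in K^\times$ has valuation divisible by $p^j$ outside $\Sigma$, and $b_w\in K_w^\times$ satisfies $b_w^{p^j}=a$. By weak approximation we may take every $b_w$ to be a principal unit. Principal units at $w$ are uniquely $p$-divisible, so this group is $\ker(K_T^\times/p^j\to Y(K)/p^j)$.

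Let $j\to\infty$ and apply Shapiro's lemma, globally and above $T$. This identifies (2) with
$$H^1_T\big(\operatorname{Hom}(\mathbb Z_p[\operatorname{Gal}(K/F)],\mu_{p^\infty})\big).$$
The coefficient module is $\mathbb Z_p[\operatorname{Gal}(K/F)]^\vee$ with Galois action $\kappa\rho^{-1}$. These identifications are compatible with the inclusions $H_n\subset H_{n+1}$. Take $R$-components, pass to the limit and dualise. ∎

## 3. The two classical inputs

**Integrality** ([DR], [CN]). *Let $K/F$ be finite abelian with group $G$. Let $S'$ be a finite set containing the ramified places and the places above $p\infty$, with $v_0\notin S'$. Then $\Theta_{S'}^{\{v_0\}}(K)\in\mathbb Z_p[G]$.*

It follows that $\Theta_S^T(K)\in\mathbb Z_p[G]$ whenever $K$ satisfies (H). We recall the argument, which is essentially Kurihara's. Let $e_v$ be the idempotent of the inertia group $I_v\subset G$, and put $T_1=T\setminus\{v_0\}$. Expanding the Euler factors at $T_1$ gives
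$$\Theta_S^T(K)=\sum_{J\subset T_1}\Theta^{\{v_0\}}_{S\cup(T_1\setminus J)}(K)\prod_{v\in J}(1-\mathrm Nv)\,e_v\mathrm{Fr}_v^{-1}.$$
The $p$-part of $|I_v|$ divides $\mathrm Nv-1$. So the product over $J$ is a $\mathbb Z_p[G]$-multiple of the norm element of $I_J=\langle I_v:v\in J\rangle$. The other factor has integral image in $\mathbb Q_p[G/I_J]$. Hence every term is integral.

Call an even character $\eta:G_\Sigma\to A^\times$ *admissible* if:

- $A=A_0[[\Gamma]]=A_0[[t]]$, where $A_0$ is reduced, local, and finite free over $\mathbb Z_p$;
- $\kappa\eta^{-1}=\xi\iota$, where $\xi:G_\Sigma\to A_0^\times$ has finite order and is unramified at $v_0$.

Then $\kappa\eta^{-1}$ factors through $\operatorname{Gal}(K_\infty/F)$ for some $K$ satisfying (H). Let $\theta_T(\eta)\in A$ be the image of $\Theta_S^T(K_\infty)$ under $\kappa\eta^{-1}$. It is independent of $K$ and compatible with change of coefficients. By definition,
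$$\theta_{T\cup\{q\}}(\eta)=(1-\eta(\mathrm{Fr}_q))\,\theta_T(\eta)\qquad(q\notin\Sigma).\tag{3}$$

Call $\delta\in A_0[[t]]$ *primitive* if its image in $k[[t]]$ is nonzero. This is the condition $\mu=0$. A primitive element is a non-zero-divisor modulo every power of $p$. By Weierstrass preparation, $A/\delta A$ is then free over $A_0$, so
$$A\cap\delta A[1/p]=\delta A.\tag{4}$$
If $\eta$ is admissible and $\iota(\sigma)\neq1$, then $\eta(\sigma)-1$ is primitive. For every finite place $v$, the group $\iota(G_v)$ is nontrivial.

To state Wiles's theorem, let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$, and put $\Lambda=\mathcal O[[\Gamma]]$. Let $\psi:G_F\to\mathcal O^\times$ be even of finite order, and suppose the field $K$ it cuts out satisfies $K\cap F_\infty=F$. Let $\mathfrak X_S$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $S$. Put
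$$\mathfrak X_S^\psi=\mathfrak X_S\otimes_{\mathbb Z_p[\operatorname{Gal}(K/F)],\psi}\mathcal O .$$
Let $h_\psi=t$ if $\psi=1$, and $h_\psi=1$ otherwise. The Deligne–Ribet $p$-adic $L$-function $\mathcal L\in h_\psi^{-1}\Lambda$ is characterised by $(\langle\kappa\rangle\nu)(\mathcal L)=L_S(0,\psi\nu\omega^{-1})$ for all finite order characters $\nu$ of $\Gamma$.

**Wiles's theorem** ([W1, Theorems 1.3 and 1.4]; see also [NSW, §XI.6]). *The module $\mathfrak X_S^\psi$ is finitely generated and torsion over $\Lambda$. Its characteristic ideal equals $(h_\psi\mathcal L)$ after inverting $p$. If $\psi$ has order prime to $p$, the equality holds in $\Lambda$.*

This is the usual $S$-truncated form. It is equivalent to the case of minimal $S$, since each further prime multiplies both sides by its Euler factor (see [NSW, §XI.3]). We now translate it into our notation.

**Lemma 3.** *Let $\eta$ be admissible with $A_0=\mathcal O$. Then $f_T(\eta)\ne0$, and $f_T(\eta)$ and $\theta_T(\eta)$ generate the same ideal of $\Lambda[1/p]$. If $\xi$ has order prime to $p$, they generate the same ideal of $\Lambda$.*

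*Proof.* Put $\psi=\omega\xi^{-1}$. Twisting by a finite order character of $\Gamma$ amounts to an automorphism of $\Lambda$, so we may assume that $K\cap F_\infty=F$. Let $\tau$ be the involution of $\Lambda$ sending $\gamma\in\Gamma$ to $\langle\kappa\rangle(\gamma)\gamma^{-1}$. Then $\eta=\tau\circ(\psi\iota)$. Comparing values at finite order characters gives
$$\theta_T(\eta)=\tau(\mathcal L)\prod_{v\in T}E_v ,$$
where $E_v=1-\eta(\mathrm{Fr}_v)$ if $\eta$ is unramified at $v$, and $E_v=1$ otherwise.

For $M=\Lambda^\vee$, sequence (1) gives
$$0\to H^0(G_\Sigma,M)\to\bigoplus_{v\in T}H^0(G_v,M)\to H^1_T(M)\to Z\to0,$$
where $Z\subset H^1(G_\Sigma,M)$ consists of the classes that are locally trivial at $T$. The duals of the first two terms have characteristic ideals $(\tau(h_\psi))$ and $(\prod E_v)$.

Any open subgroup $D$ of $\operatorname{Gal}(K_\infty/F)$ is the product of a finite group and a group $\overline{\langle\gamma\rangle}\cong\mathbb Z_p$. The primitive element $\eta(\gamma)-1$ is surjective on $M$, with kernel cofinitely generated over $\mathbb Z_p$. So $H^i(D,M)$ is finite for $i\geq1$.

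Apply this to the whole group and to the decomposition groups at $T$. By inflation–restriction, $Z$ agrees up to finite groups with the module of equivariant maps $\mathfrak X_\Sigma\to M$ that kill the decomposition groups above $T$. These equal the inertia groups, since the residue fields of $K_\infty$ above $T$ have no $p$-extensions. Thus $Z^\vee$ has characteristic ideal $\tau(\operatorname{char}\mathfrak X_S^\psi)$.

It follows that $X_T(\eta)$ is torsion. By Lemma 1(b), its characteristic ideal is $(f_T(\eta))$. The lemma now follows from Wiles's theorem. ∎

## 4. Auxiliary primes

From now on $R$ is a local factor of $\mathbb Z_p[[\mathcal G]]^-$, with maximal ideal $\mathfrak m$, and $\eta=\kappa\rho^{-1}$ is as in Lemma 2. Split the surjection $\mathcal G\to\Gamma$. Then $R=\mathcal O[P][[t]]$, where $P$ is a finite abelian $p$-group and $\mathcal O/\mathbb Z_p$ is unramified. The character $\eta$ is admissible. Let $\bar\eta$ be its image in $k[[t]]^\times$.

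Let $W_n=t^{-n}k[[t]]/k[[t]]$ with Galois action $\bar\eta$. Its Cartier dual $W_n'$ is the same module with action $\omega\bar\eta^{-1}$. Write $W_\infty$ and $W'_\infty$ for the unions over $n$. For each finite place $v$,
$$H^0(G_v,W_\infty)\ \text{ and }\ H^0(G_v,W'_\infty)\ \text{ are finite},\tag{5}$$
because $\iota(G_v)\neq1$. Dimensions below are over $k$, and $h^i=\dim H^i$.

**Lemma 4.** *There is an integer $r\ge0$ with the following property. Let $L/F$ be a finite Galois extension, unramified outside $\Sigma$ and containing $H$. Let $Q_0$ be a finite set of primes. Then there exist*

- *elements $\sigma_1,\dots,\sigma_r\in G_\Sigma$ fixing $L(\mu_{p^\infty})$,*
- *open normal subgroups $U_n\subset G_\Sigma$ acting trivially on $W_n$, for $n\geq1$, and*
- *a constant $c_0$,*

*such that the following holds for every $n$. Let $Q=\{q_1,\dots,q_r\}$ consist of $r$ primes outside $\Sigma\cup Q_0$, and let $s_i\in G_{q_i}$ have image in $\sigma_iU_n$. Then*
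$$\dim\{z\in H^1(G_{\Sigma\cup Q_0\cup Q},W_n):\ z(s_1)=\dots=z(s_r)=0\}\le c_0 .$$

*Proof.* Write $\operatorname{Sha}^1(\Sigma',\cdot)$ for the classes in $H^1(G_{\Sigma'},\cdot)$ that are locally trivial at every place of $\Sigma'$. The module $W_n$ is even and $W'_n$ is odd. So Poitou–Tate duality and the Euler characteristic formula give, for finite $\Sigma'\supset\Sigma$,
$$h^1(G_{\Sigma'},W_n)=h^0(G_{\Sigma'},W_n)+\dim\operatorname{Sha}^1(\Sigma',W_n')+\sum_{v\in\Sigma'}h^0(G_v,W_n').\tag{6}$$

*Definition of $r$.* For $n\le\infty$ put $\mathcal A_n=H^1(G_\Sigma,W_n)$ and $\mathcal B_n=\operatorname{Sha}^1(\Sigma,W'_n)$. By (5) and the cohomology sequences of multiplication by $t^n$, the maps
$$\mathcal A_n\to\mathcal A_\infty[t^n],\qquad\mathcal B_n\to\mathcal B_\infty[t^n]$$
have kernels and cokernels of bounded dimension. Hence $\mathcal A_\infty$ and $\mathcal B_\infty$ are cofinitely generated over $k[[t]]$. By (6) with $\Sigma'=\Sigma$ they have the same corank, which we call $r$. Thus $\dim\mathcal A_n=rn+O(1)$.

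*Choice of the $\sigma_i$.* Let $U\subset G_\Sigma$ be the subgroup fixing $L(\mu_{p^\infty})$. It acts trivially on $W_\infty$ and $W'_\infty$. So for $\sigma\in U$, the value $z(\sigma)$ depends only on the class of $z$, and it is additive in $\sigma$.

A class vanishing on $U$ is inflated from $G_\Sigma/U$. This group has a central element $\gamma$ with $\iota(\gamma)\ne1$. Central elements act trivially on cohomology, so such a class is killed by the nonzero element $\bar\eta(\gamma)-1$, respectively $\omega\bar\eta^{-1}(\gamma)-1$.

Consequently, given a nonzero divisible submodule of $\mathcal A_\infty$ or $\mathcal B_\infty$, the elements $\sigma\in U$ at which it vanishes form a proper subgroup. A group is never the union of two proper subgroups. So if $r>0$, there is $\sigma_1\in U$ such that the condition $z(\sigma_1)=0$ lowers both coranks by one.

Repeating this gives $\sigma_1,\dots,\sigma_r$ such that $z\mapsto(z(\sigma_i))_i$ has finite kernel on both $\mathcal A_\infty$ and $\mathcal B_\infty$. Its kernels on $\mathcal A_n$ and $\mathcal B_n$ then have bounded dimension.

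*The bound.* Choose $U_n$ so that it acts trivially on $W_n$ and $W_n'$, and so that the finitely many cocycles of $G_\Sigma$ with values in these modules vanish on it. For such cocycles, $z(s_i)=z(\sigma_i)$.

Put $\Sigma'=\Sigma\cup Q_0\cup Q$. A class in $\operatorname{Sha}^1(\Sigma',W'_n)$ lies in $\mathcal B_n$ and vanishes at each $s_i$. So this group has bounded dimension. By (5) and (6),
$$h^1(G_{\Sigma'},W_n)\le rn+O(1),$$
uniformly in $Q$. Thus $\mathcal A_n$ has bounded codimension in $H^1(G_{\Sigma'},W_n)$. The space in the statement meets $\mathcal A_n$ in a space of bounded dimension, so its own dimension is bounded. ∎

**Lemma 5.** *For each $m\geq 1$ there is a finite Galois extension $F'/F$, unramified outside $p\infty$, with the following property. For every prime $q\nmid p$ that splits completely in $F'$, there is a character $G_F\to\mathbb Z/p^m$ that is unramified outside $q$ and surjective on inertia at $q$.*

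*Proof.* Let $V\subset F^\times$ consist of the elements whose valuations are all divisible by $p^m$. The group $V/F^{\times p^m}$ is finite. Take $F'=F(\mu_{p^m},V^{1/p^m})$.

Let $\mathbb I$ be the idèle group of $F$ and $\mathbb U$ its open subgroup of unit idèles. As $\mathrm Nq\equiv1\pmod{p^m}$, there is a surjection $\mathbb U\to(\mathcal O_F/q)^\times\to\mathbb Z/p^m$.

Suppose $u=ay^{p^m}\in\mathbb U$ with $a\in F^\times$ and $y\in\mathbb I$. Then $a\in V$, so $u_q$ is a $p^m$-th power and $u$ maps to zero. Since $\mathbb Z/p^m$ is self-injective, the surjection extends to $\mathbb I/F^\times\mathbb I^{p^m}$. Class field theory gives the character. ∎

## 5. Proof of the Theorem

Write $f=f_T(\eta)$ and $\theta=\theta_T(\eta)$. The main task is to show that $\theta\in fR$.

### Step 0. The twists

Let $r$ be as in Lemma 4. Fix $m$ with $p^m\ge r+2$, and put
$$A=R[g]/(1+g+\dots+g^{p^m-1}),\qquad x=1-g .$$
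Then $A=A_0[[t]]$ with $A_0$ as in §3, and $A/xA=R/p^mR$. The element $x$ divides $p^m$. So it is a non-zero-divisor in $A$ and a unit in $A[1/p]$. By the choice of $m$, the ring $k[[t]][x]/(x^{r+1})$ is a quotient of $A$.

Choose distinct primes $\ell_1,\dots,\ell_r\notin\Sigma$ that split completely in the field $F'$ of Lemma 5. Let $\lambda_1,\dots,\lambda_r:G_F\to\mathbb Z/p^m$ be the corresponding characters. Put
$$T'=T\cup\{\ell_1,\dots,\ell_r\},\qquad X'=X_{T'}(\eta),\qquad E=\prod_{i}(1-\eta(\mathrm{Fr}_{\ell_i})).$$
Then $E$ is primitive, $\operatorname{Fitt}X'=(Ef)$ and $\theta_{T'}(\eta)=E\theta$.

Fix $N\ge1$. By Lemma 1(c), the universal cocycle $z^{\rm u}$ of $X'$ factors through $G_\Sigma$. Choose a finite Galois extension $L/F$, unramified outside $\Sigma$ and containing $HF'$, such that $z^{\rm u}(G_L)\subset\mathfrak m^NX'$. Apply Lemma 4 to $L$ and $Q_0=\{\ell_1,\dots,\ell_r\}$. Shrink each $U_n$ so that it fixes $L$ and $\eta(U_n)\subset1+\mathfrak m^n$.

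The map $G_F\to G_\Sigma\times(\mathbb Z/p^m)^r$ defined by the $\lambda_j$ is onto, as one sees from inertia at the $\ell_j$. So for each $n\ge N$, Chebotarev's theorem gives a set $Q=\{q_1,\dots,q_r\}$ of $r$ primes outside $S\cup T'$, with Frobenius elements satisfying
$$\mathrm{Fr}_{q_i}\in\sigma_iU_n,\qquad \lambda_i(\mathrm{Fr}_{q_i})=1,\qquad\lambda_j(\mathrm{Fr}_{q_i})=0\quad(j\ne i).$$
Since $\eta(\sigma_i)=1$ and $\sigma_iU_n$ fixes $L$, we have
$$\eta(\mathrm{Fr}_{q_i})\equiv1\pmod{\mathfrak m^n},\qquad z^{\rm u}(\mathrm{Fr}_{q_i})\in\mathfrak m^NX'.\tag{7}$$

Each $q_i$ splits completely in $F'$. Let $\varphi_i$ be the character given by Lemma 5. For $J\subset\{1,\dots,r\}$ put
$$\varphi_J=\sum_{i=1}^r\varphi_i+\sum_{j\in J}\lambda_j,\qquad\eta_J=\eta\,g^{\varphi_J}:G_F\to A^\times .$$
The character $\eta_J$ is admissible for the set $T'\cup Q$. Define
$$X_{n,J}=X_{T'\cup Q}(\eta_J),\qquad f_{n,J}=f_{T'\cup Q}(\eta_J),\qquad\theta_{n,J}=\theta_{T'\cup Q}(\eta_J).$$

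### Step 1. The twisted $L$-functions recover $\theta$

We claim that
$$\theta_{n,J}\in x^rA+\mathfrak m^nA,\qquad\sum_J(-1)^{r-|J|}\theta_{n,J}\equiv x^rE\theta\pmod{x^{r+1}A+\mathfrak m^nA}.\tag{8}$$

Let $D\cong(\mathbb Z/p^m)^{2r}$ have basis $g_1,\dots,g_r,h_1,\dots,h_r$. Work in $(R/\mathfrak m^n)[D]$, with augmentation ideal $I$. For $B\subset\{1,\dots,r\}$ let
$$\vartheta_B=\theta_{T'\cup\{q_i:\,i\in B\}}\Big(\eta\prod_{j=1}^rh_j^{\lambda_j}\prod_{i\in B}g_i^{\varphi_i}\Big)\bmod\mathfrak m^n .$$
Let $\epsilon_C$ be the algebra endomorphism that sets $g_i=1$ for $i\in C$. For $C\subset B$, equations (3) and (7) give
$$\epsilon_C\vartheta_B=\vartheta_{B\setminus C}\prod_{i\in C}\Big(1-h_i\prod_{j\in B\setminus C}g_j^{\varphi_j(\mathrm{Fr}_{q_i})}\Big).\tag{9}$$

The operator $\sum_{C\subset B}(-1)^{|C|}\epsilon_C=\prod_{i\in B}(1-\epsilon_{\{i\}})$ sends every group element into $I^{|B|}$. Apply it to $\vartheta_B$. By (9) and induction on $|B|$, the terms with $C\neq\emptyset$ lie in $I^{|B|}$. Hence $\vartheta_B\in I^{|B|}$. In particular $\vartheta:=\vartheta_{\{1,\dots,r\}}$ lies in $I^r$.

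Let $\pi_J:(R/\mathfrak m^n)[D]\to A/\mathfrak m^nA$ send every $g_i$ to $g$, send $h_j$ to $g$ for $j\in J$, and send the other $h_j$ to $1$. Then $\pi_J\vartheta=\theta_{n,J}$ and $\pi_J(I)\subset(x)$. This proves the first assertion.

Put $\Delta=\sum_J(-1)^{r-|J|}\pi_J$. The ideal $I^r$ is spanned over $R$ by the monomials of degree at least $r$ in the elements $1-g_i$ and $1-h_j$. The map $\Delta$ acts on them as follows:

- It kills every monomial that omits some $1-h_j$.
- It sends $\prod_j(1-h_j)$ to $x^r$.
- It sends monomials of degree greater than $r$ into $(x^{r+1})$.

So, modulo $x^{r+1}$, the value of $\Delta$ on an element of $I^r$ is unchanged if we first set every $g_i=1$. By (9) and the congruence $\vartheta_\emptyset\equiv E\theta\pmod I$,
$$\Delta\vartheta\equiv\Delta\Big(\vartheta_\emptyset\prod_j(1-h_j)\Big)\equiv x^rE\theta\pmod{x^{r+1}}.$$
This proves (8).

### Step 2. The twisted Fitting ideals approximate multiples of $f$

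We claim that
$$f_{n,J}\in x^rA+\mathfrak m^nA,\qquad f_{n,J}\in x^r(Ef,x)A+\mathfrak m^NA.\tag{10}$$

Modulo $x$ we have $\eta_J=\eta$, so Lemma 1(c) describes $X_{n,J}/xX_{n,J}$. By (7), the module $X_{n,J}$ surjects onto each of
$$\big(A/(x,\mathfrak m^n)\big)^r\qquad\text{and}\qquad\big(X'\otimes_RA/(x,\mathfrak m^N)\big)\oplus\big(A/(x,\mathfrak m^N)\big)^r .$$
The first has Fitting ideal $(x^r)$ over $A/\mathfrak m^nA$. Over $A/\mathfrak m^NA$, the second has Fitting ideal contained in $x^r(Ef,x)$, since the Fitting ideal of its first summand reduces to $(Ef)$ modulo $x$. This proves (10).

### Step 3. A uniform non-vanishing modulo $p$

We claim that there is a constant $c$, independent of $n$, such that
$$f_{n,J}\ \text{has nonzero image in}\ k[t,x]/(t^{c+1},x^{r+1})\quad\text{whenever }n>c.\tag{11}$$

Let $\bar A=k[t,x]/(t^n,x^{r+1})$, and let $M=\bar A^\vee$ with Galois action $\eta_J$. The submodules $M[x^j]$ filter $M$ with $r+1$ graded pieces, each isomorphic to $W_n$.

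By (7), the group $G_{q_i}$ acts on $M$ through $g^{\varphi_J}$, and $\varphi_J$ is surjective on its inertia group. Hence $H^0(G_{q_i},M)=M[x]$. Also, some Frobenius lift $s_i\in G_{q_i}$ acts trivially on $M$.

For a subquotient $M'$ of $M$, let $\mathcal H(M')$ be the group of classes in $H^1(G_{S\cup T'\cup Q},M')$ that vanish at all the $s_i$. Since the $s_i$ act trivially, the sequences
$$\mathcal H(M[x^j])\to\mathcal H(M[x^{j+1}])\to\mathcal H(W_n)$$
are exact in the middle. Lemma 4 therefore gives $\dim\mathcal H(M)\le(r+1)c_0$.

The tuples with $z=0$ and $a_v=0$ for all $v\in T'$ form a submodule $M[x]^r$ of $H^1_{T'\cup Q}(M)$. Classes that are locally trivial at $Q$ lie in $\mathcal H(M)$. So by (1), the codimension of this submodule is at most
$$\dim\mathcal H(M)+\sum_{v\in T'}h^0(G_v,M)\ \le\ (r+1)\Big(c_0+\sum_{v\in T'}h^0(G_v,W_\infty)\Big)=:c .$$
This is finite by (5).

Dually, $X_{n,J}\otimes_A\bar A$ is an extension of $(\bar A/x)^r$ by a module of length at most $c$. Its Fitting ideal $f_{n,J}\bar A$ therefore contains $t^cx^r$. This proves (11).

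### Step 4. The argument for $\mu=0$, applied in the limit

The ring $A$ is compact and metrisable, and its ideals are closed. Pass to a subsequence of $n$ along which $f_{n,J}\to f_J$ and $\theta_{n,J}\to\theta_J$ for every $J$. By (8) and (10),
$$f_J=x^r\delta_J,\qquad\theta_J=x^r\beta_J\qquad\text{with }\delta_J,\beta_J\in A.$$
By (11), $f_J$ has nonzero image in $k[[t]][x]/(x^{r+1})$. Hence *$\delta_J$ is primitive*.

Let $\prod_\alpha\mathcal O_\alpha$ be the maximal order of $A_0[1/p]$, and let $\alpha:A\to\Lambda_\alpha=\mathcal O_\alpha[[t]]$ be one of the projections. Then $\alpha(f_J)\ne0$. So there is an integer $a$ such that $p^a\nmid\alpha(f_{n,J})$ for all large $n$ in the subsequence. Lemma 3 and unique factorisation in $\Lambda_\alpha$ give
$$p^a\alpha(\theta_{n,J})\in\alpha(f_{n,J})\Lambda_\alpha .$$
By compactness of $\Lambda_\alpha$, this divisibility passes to the limit.

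Since $A[1/p]=\prod_\alpha\Lambda_\alpha[1/p]$ and $x$ is a unit there, we obtain $\beta_J\in\delta_JA[1/p]$. By (4), $\beta_J\in\delta_JA$. Therefore
$$\theta_J\in f_JA\quad\text{for every }J.\tag{12}$$

### Step 5. Conclusion

Combining (12) with the limits of (8) and (10) gives
$$x^rE\theta\in x^r(Ef,x)A+\mathfrak m^NA .$$
The ring $A$ and the element $E$ were chosen before $N$. Letting $N\to\infty$, we find $x^rE\theta\in x^r(Ef,x)A$.

Cancel the non-zero-divisor $x^r$ and reduce modulo $x$. This shows that $E\theta$ is a multiple of $Ef$ in $R/p^mR$. Since $E$ is primitive it can be cancelled there, so $\theta\in fR+p^mR$. This holds for all large $m$. Hence
$$\theta=uf\quad\text{for some }u\in R.$$

Apply the map $R\to\mathcal O[[t]]$ that sends $P$ to $1$. The resulting character $\xi$ has order prime to $p$. By Lemma 3, the images of $f$ and $\theta$ generate the same nonzero ideal, so the image of $u$ is a unit. As $R$ is local, $u$ is a unit. Thus $fR=\theta R$ for every local factor $R$. By Lemma 2, this is part 1 of the Theorem.

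By Lemma 3, every character of $P$ sends $f$ to a nonzero element. So $f$ is a non-zero-divisor, and the square presentation matrix of Lemma 1(b) is injective. Enlarge the matrices for the various factors $R$ by identity blocks to a common size $d\geq1$, and take their direct sum. This is part 2. ∎

The finite-level theorem of [GaP] under the same hypotheses follows by base change, using Lemmas 1(a) and 2.

**Corollary.** *Under (H), the module $(\operatorname{Sel}_S^T(H)\otimes\mathbb Z_p)^-$ has a square presentation over $\mathbb Z_p[\operatorname{Gal}(H/F)]^-$, and its Fitting ideal is generated by $\Theta_S^T(H)$.*
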